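\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{kls}{KLS inequality}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Price}{\textnormal{\textsc{Price}}}
\newcommand{\Rev}{\textnormal{\textsc{Rev}}}
\newcommand{\APX}{\mathrm{APX}}
\newcommand{\EA}{\mathrm{EA}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Optimal Pricing For Correlated Log-Concave Bidders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Anonymous pricing is known to be asymptotically optimal for selling an item to
many i.i.d.\ bidders with monotone hazard rate (MHR) values. We prove that under
a log-concave prior this needs neither independence nor symmetry. Consider any
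number of items, and unit-demand bidders whose values are jointly log-concave.
Suppose that the ex-ante optimum serves each bidder with probability at most
$\varepsilon$, and that the correlation between bidders has spectral norm at
most $K$. Then static anonymous item prices collect as \emph{revenue} a
\[
1-O\!\left(\frac{\ln K+\ln\ln(1/\varepsilon)}{\ln(1/\varepsilon)}\right)
\]
fraction of the optimal \emph{welfare}, in every arrival order. Pairwise
uncorrelated bidders have $K=1$. The prices use only the bidders' marginals and
$K$. Among such prices the rate is optimal for $K\ge2$, already for one item.
The proof uses the Kannan--Lov\'asz--Simonovits inequality.

We also settle two single-item cases with strong correlation. For exchangeable
log-concave bidders, pricing is asymptotically optimal if and only if the
covariance of two bidders is negligible next to the squared welfare. For
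arbitrary log-concave priors the worst-case approximation ratio is exactly $3$,
and we find its exact value for all jointly $\lambda$-regular priors.
\end{abstract}

\section{Introduction}

A seller faces $n$ bidders whose values are drawn from a known prior. The
simplest thing she can do is to put a price on each item and let the bidders
come and buy. This is \emph{anonymous pricing}. It asks for no bids and treats
all bidders alike. We want to know how much revenue it gives up, compared with
the best auction.

For one item and i.i.d.\ MHR values, Giannakopoulos, Po\c{c}as and
Zhu~\cite{GPZ} showed that it gives up almost nothing: the approximation ratio
is $1+O(\ln\ln n/\ln n)$. Their proof, like most of the theory of simple
auctions, starts from independence. But bidders who belong to the same industry,
or who read the same news, do not have independent values.

Correlation works against pricing in two ways. It helps the competing auction,
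which can use one bid to predict another and can often extract the whole
surplus~\cite{CM}. It also hurts the price, because the highest value can remain
unpredictable however many bidders there are.

Both effects can occur with zero covariances and very regular marginals. Let
$v_i=\frac12+s_iR$, where $R$ is uniform on $[0,\frac12]$ and the $s_i$ are
independent random signs (a similar example appears in~\cite{LS}). These values
are uniform on $[0,1]$ and pairwise uncorrelated. As $n\to\infty$ the
second-price auction earns $3/4$, while no price earns more than $1/2$.

We show that this cannot happen if the regularity assumption is placed on the
\emph{joint} distribution. Under a log-concave prior, weak linear correlation is
enough for posted prices to extract almost the entire surplus of a large market.
The bidders may be asymmetric, and there may be many different items.

\subsection{Related Work}

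For independent regular bidders and one item, the optimal auction is due to
Myerson~\cite{Myerson}. The tight approximation ratio of anonymous pricing is
about $2.62$~\cite{Alaei,JLQTX}. In large markets it is about $2.47$, as shown
by Jin and Li~\cite{JL}, who also treat identical units. Their notion of a large
market bounds each bidder's share of the revenue, whereas ours bounds her
probability of being served.

The closest results concern i.i.d.\ MHR bidders. Following~\cite{GPZ}, Jin, Li
and Qi~\cite{JLQ} found the worst case over $n$, which is about $1.27$. Braun,
Buttkus and Kesselheim~\cite{BBK} sharpened the single-item loss to
$\Theta(\ln\ln\ln n/\ln n)$. They proved welfare guarantees of the same order
for i.i.d.\ unit-demand bidders whose values are independent across items (with
somewhat fewer items than bidders) or proportional across items. Our rate is
slightly weaker than theirs. Theorem~\ref{th:lower} shows that this is
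unavoidable when the joint law is unknown.

For correlated bidders, Ronen's lookahead auction~\cite{Ronen} is a
$2$-approximation among ex-post individually rational auctions, and
Li~\cite{Li} obtains an $e$-approximation under a conditional MHR assumption.
Both mechanisms compute the price offered to one bidder from the other bids.
Posted prices and prophet inequalities have been studied under general
correlation~\cite{ABFKL}, linear correlations~\cite{ISW}, pairwise
independence~\cite{CGLW} and Markov random fields~\cite{CO,LPS}. We know of no
earlier result that proves asymptotic optimality of anonymous pricing for a
general class of correlated priors.

Concavity assumptions on joint distributions go back to Borell~\cite{Borell},
and in economics to Caplin and Nalebuff~\cite{CN}. Lata{\l}a and
Strzelecka~\cite{LS} estimate order statistics of uncorrelated log-concave
vectors up to constant factors; our application needs factors $1+o(1)$.

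\subsection{Our Results}

Our main result is Theorem~\ref{th:main} in Section~\ref{sec:upper}. It applies
to $m$ items and $n$ unit-demand bidders with a log-concave prior. One bidder's
values for different items may be correlated arbitrarily, so identical units are
a special case. If the market share is $\varepsilon$ and the correlation index
is $K$ (see Section~\ref{sec:model}), then static anonymous prices have
approximation ratio
\[
1+O\!\left(\frac{\ln K+\ln\ln(1/\varepsilon)}{\ln(1/\varepsilon)}\right)
\]
whenever the fraction is small. This holds even against the full surplus, and
there is no further dependence on $m$ or $n$. Bidders with identical marginals
have $\varepsilon=m/n$. So for one item the rate of~\cite{GPZ} survives if each
bidder is correlated with polylogarithmically many others. Asymptotic optimality
survives if each is correlated with $n^{o(1)}$ others. The result is asymptotic,
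and we have not optimized the constants.

In Section~\ref{sec:lower} we prove that both terms in the numerator are
necessary for a seller who knows only the marginals and $K$
(Theorem~\ref{th:lower}). In Section~\ref{sec:explicit} we show that for one
item and identical marginals, a single quantile of the marginal suffices to set
the price (Corollary~\ref{cor:quantile}).

Section~\ref{sec:strong} treats one item under strong correlation. For
exchangeable bidders we give a necessary and sufficient condition for asymptotic
optimality (Theorem~\ref{th:exch}). With no restriction on correlation or
symmetry, the worst-case ratio over jointly $\lambda$-regular priors is exactly
$1+\frac1{1-\lambda}+\frac1\lambda\ln\frac1{1-\lambda}$. For log-concave priors
it is $3$ (Theorem~\ref{th:arbitrary}).

\subsubsection{Techniques}

We choose prices at which each item has a large expected demand $D$. A dilation
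inequality shows that multiplying demand by $D$ costs only about a
$\ln D/\ln(1/\varepsilon)$ fraction of the price. It remains to show that the
realized demand is close to its mean.

Covariances of values do not directly control covariances of purchase decisions.
The Kannan--Lov\'asz--Simonovits (KLS) inequality bridges this gap, but only for
smooth statistics. We therefore construct a fictitious demand rule that is
smooth, favours expensive items, and has a total squared sensitivity that does
not grow with the number of items (Lemma~\ref{lem:variance}). This is the main
technical step. The rule appears only in the analysis; actual bidders maximize
their utility.

Smoothing by a random threshold is related to the piecewise linear soft-max
of~\cite{EMMZ}. Bounding a bidder's utility from below by the items that remain
unsold is an idea of~\cite{FGL}. Fixed-point prices are also used in~\cite{BBK}.

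\section{Model and Notation}\label{sec:model}

There are $m$ items and $n\ge2$ unit-demand bidders. Bidder $i$ has value
$v_{ij}\ge0$ for item $j$, and we write $v_i=(v_{ij})_j$. The matrix $v$ is
drawn from a prior $F$ and is not identically zero. For $m=1$, let $v_{(k)}$ be
the $k$-th highest value and let $M=v_{(1)}$. We write $H_k$ for the $k$-th
harmonic number, with $H_0=0$.

Given prices $p\in\R_+^m$, the bidders arrive one by one. Each buys an available
item that maximizes $v_{ij}-p_j$, provided this utility is positive. Let
$\Price(F,p)$ be the expected revenue when the order and the ties are chosen by
an adversary who sees $v$, and let $\Price(F)=\sup_p\Price(F,p)$. For one item,
$\Price(F,p)=p\Pr[M>p]$.

Let $\Rev(F)$ be the optimal revenue of a Bayesian incentive compatible, interim
individually rational mechanism. The approximation ratio is
\[
\APX(F)=\Rev(F)/\Price(F).
\]
Let $\OPT(v)$ be the maximum weight of a matching of bidders to items, and let
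$W=\E[\OPT(v)]$ be the full surplus. The \emph{ex-ante relaxation} is
\begin{equation}\label{eq:ea}
\EA=\sup\Big\{\sum_{i,j}\E[v_{ij}y_{ij}(v_i)]\ :\ y\ge0,\ \
\sum_jy_{ij}(v_i)\le1\ \ \forall i,v_i,\ \ \sum_i\E[y_{ij}(v_i)]\le1\ \
\forall j\Big\}.
\end{equation}

We say that $F$ has \emph{market share} $\varepsilon$ if adding the constraints
$\sum_j\E[y_{ij}(v_i)]\le\varepsilon$, for all $i$, does not lower~\eqref{eq:ea}.
This depends only on the marginals, that is, on the laws of the vectors $v_i$.
If the marginals are identical, averaging $y$ over the bidders shows that $F$
has market share $m/n$.

We say that $F$ has \emph{correlation index} $K\ge1$ if, for all
$\theta_1,\dots,\theta_n\in\R^m$,
\begin{equation}\label{eq:K}
\Var\Big(\sum_i\langle\theta_i,v_i\rangle\Big)\le
K\sum_i\Var\langle\theta_i,v_i\rangle.
\end{equation}
For one item, the smallest such $K$ is the spectral norm of the correlation
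matrix. If each bidder is correlated with at most $d$ others, then $K=d+1$
works, by the inequality $2|\Cov(X,Y)|\le\Var X+\Var Y$.

\subsection{Jointly \texorpdfstring{$\lambda$}{lambda}-Regular Distributions}

A distribution $F$ is \emph{log-concave} if
$F(tA+(1-t)B)\ge F(A)^tF(B)^{1-t}$ for all Borel sets $A,B$ and $t\in(0,1)$.
Equivalently, it has a log-concave density on some affine
subspace~\cite{Borell}. The class is closed under affine maps and independent
products. It contains uniform distributions on convex bodies, Gaussians
conditioned to be nonnegative, and linear factor models with independent
log-concave factors.

For $\lambda\in(0,1)$, we call $F$ \emph{jointly $\lambda$-regular} if
\[
F(tA+(1-t)B)^{-\lambda}\le tF(A)^{-\lambda}+(1-t)F(B)^{-\lambda}
\]
whenever $F(A)F(B)>0$. For $\lambda=0$ the term means log-concave. These are
Borell's $(-\lambda)$-concave measures, and they too are closed under affine
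maps. Each coordinate of such a distribution is $\lambda$-regular in the sense
of~\cite{GPZ}, and so MHR when $\lambda=0$.

\section{Preliminaries}

\subsection{Bounds on the Optimal Revenue}

Individual rationality gives $\Rev(F)\le W$. Letting $y_{ij}(v_i)$ be the
conditional probability that an optimal matching contains $(i,j)$ gives
$W\le\EA$. Thus
\begin{equation}\label{eq:chain}
\Price(F)\le\Rev(F)\le W\le\EA.
\end{equation}

For exchangeable bidders the second-price auction almost attains $W$. This
follows from the next lemma, which is a version of a classical property of
normalized spacings~\cite{BP}. Its proof is in Appendix~\ref{app}.

\begin{lemma}\label{lem:spacings}
If $m=1$ and $F$ is exchangeable and log-concave, then
$\E[M-v_{(k)}]\le\frac{H_{k-1}}{H_n}W$ for $1\le k\le n$. In particular,
$\Rev(F)\ge\E[v_{(2)}]\ge(1-1/H_n)W$.
\end{lemma}

\subsection{Log-Concave Distributions}

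Define $h_\lambda(t)=(1+\lambda t)^{1/\lambda}$ for $\lambda>0$, and
$h_0(t)=e^t$. For $\lambda=0$, the following dilation inequality is known in
reliability theory as the multivariate IFRA property~\cite{BS,Savits}.

\begin{lemma}\label{lem:dilation}
Let $F$ be jointly $\lambda$-regular. Let $Y$ be the maximum of some coordinates
of $v$, each multiplied by a positive constant. For $x>0$, $t\ge0$ and $s\ge1$,
\[
\Pr[Y>x]\le1/h_\lambda(t)\quad\Longrightarrow\quad
\Pr[Y>sx]\le1/h_\lambda(st).
\]
In particular, if $F$ is log-concave then $\Pr[Y>sx]\le\Pr[Y>x]^s$.
\end{lemma}

\begin{proof}
Let $A=\{Y>sx\}$, and let $B$ be the nonnegative orthant, so that $F(B)=1$.
Since $Y$ is monotone and homogeneous,
$\frac1sA+(1-\frac1s)B\subseteq\{Y>x\}$. Apply the definition with weight $1/s$
and rearrange.
\end{proof}

We use one deep external result. It was conjectured in~\cite{KLS} and proved
recently; see~\cite[Theorem~1.1]{BKL} and also~\cite{BK}.

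\begin{kls}
There is a universal constant $C_P\ge1$ with the following property. If $X$ has
a log-concave density on $\R^d$ and covariance matrix $\Sigma$, then every
Lipschitz function $f$ satisfies
\[
\Var f(X)\le C_P\,\E\big[\nabla f(X)^{\top}\Sigma\,\nabla f(X)\big].
\]
\end{kls}

This is the affine-invariant form of the usual isotropic statement. It implies
$\Var f(X)\le C_P\|\Sigma\|_{\mathrm{op}}$ for $1$-Lipschitz $f$, even when $X$
is supported on a proper affine subspace. We keep $C_P$ explicit in
Theorem~\ref{th:main}. Klartag's earlier bound $C_P=O(\ln d)$~\cite{Klartag},
with $d=nm$, already gives our rate whenever $nm$ is polynomial in
$1/\varepsilon$.

\section{Bounds for Weakly Correlated Bidders}

\subsection{Upper Bound}\label{sec:upper}

\begin{theorem}\label{th:main}
Let $F$ be log-concave, with market share $\varepsilon\le1/e$ and correlation
index $K$, and let $L=\ln(1/\varepsilon)$. There are prices $p^*$, depending
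only on $\varepsilon$, $K$ and the bidders' marginals, such that
\[
\Price(F,p^*)\ge\left(1-\frac{2\ln(C_PK)+8\ln L+22}{L}\right)\EA.
\]
By~\eqref{eq:chain}, the same guarantee holds against $W$ and against $\Rev(F)$.
\end{theorem}

Throughout this subsection, set
\[
\eta=\frac1L,\qquad\alpha=\sqrt\varepsilon,\qquad D=1024\,C_PKL^3,\qquad
\gamma=\frac{2\ln(DL)}{L},\qquad\delta=\frac{\EA}{mL}.
\]
Since $2\ln1024<14$, it suffices to prove the bound $(1-\gamma-8/L)\EA$. We may
assume that the factor in the theorem is positive. Then $L>22$ and $\gamma<1$,
so
\begin{equation}\label{eq:alpha}
\alpha\le\alpha^\gamma=\frac1{DL}.
\end{equation}

\paragraph{A smooth demand rule.}
Take base prices $p_j>0$ and bidder surcharges $\varphi_i\ge0$. The surcharges
are never charged. Their role is to prevent any one bidder from supplying much
of the fictitious demand. Put
\[
b_{ij}=p_j+\varphi_i,\qquad r_{ij}=v_{ij}/b_{ij},\qquad
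A_i(t)=\{j:r_{ij}>t\}.
\]
Give each item an independent key $\kappa_j$, uniform on $[p_j,2p_j]$. For a set
$A$ of items, let $\pi_j(A)$ be the probability that $j$ has the largest key in
$A$, with $\pi_j(A)=0$ if $j\notin A$. The largest key is at least
$\max_{j\in A}p_j$ and at most twice the price of its item. Hence, for
$A\ne\emptyset$,
\begin{equation}\label{eq:top}
\max_{j\in A}b_{ij}\le2\sum_jb_{ij}\pi_j(A).
\end{equation}

Let $\tau\in[1,1+\eta]$ be an independent threshold whose distribution function
on this interval is $G(t)=((t-1)/\eta)^2$. Extend $G$ by $0$ on the left and by
$1$ on the right. Define
\[
x_{ij}(v_i)=\E_\tau\big[\pi_j(A_i(\tau))\big],\qquad N_j=\sum_ix_{ij},\qquad
d_j=\E[N_j],\qquad a_i=\sum_j\E[x_{ij}].
\]
Then $\sum_jx_{ij}\le1$, and $x_{ij}>0$ only if $v_{ij}>b_{ij}$. Moreover,
$a_i=\Pr[A_i(\tau)\ne\emptyset]$.

At a given $(p,\varphi,v_i)$, the set $A_i(t)$ is locally constant for all but
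finitely many $t$. Also, $\pi_j(A)$ is continuous in $p$. By dominated
convergence, $x_{ij}$ is continuous in $(p,\varphi,v_i)$, and $d_j$ and $a_i$
are continuous in $(p,\varphi)$.

\begin{lemma}\label{lem:fixed}
There are $p\in[\delta,\infty)^m$ and $\varphi\in\R_+^n$ such that $d_j\le D$,
with equality if $p_j>\delta$, and $a_i\le\alpha$, with equality if
$\varphi_i>0$. Any such pair satisfies
\begin{equation}\label{eq:budget}
\sum_{i,j}b_{ij}\E[x_{ij}]=\sum_jp_jd_j+\alpha\sum_i\varphi_i\le D\cdot\EA.
\end{equation}
\end{lemma}

\begin{proof}
Choose $R>\delta$ so large that $\sum_i\Pr[v_{ij}>R]<D$ for all $j$ and
$\Pr[\max_jv_{ij}>R]<\alpha$ for all $i$. On the box $[\delta,R]^m\times[0,R]^n$,
consider the map
\[
p_j\mapsto p_j+d_j-D,\qquad\varphi_i\mapsto\varphi_i+a_i-\alpha,
\]
followed by projection onto the box. By Brouwer's theorem it has a fixed point.
If $p_j=R$ then $d_j<D$, and if $\varphi_i=R$ then $a_i<\alpha$. So no
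coordinate of the fixed point equals $R$, and the stated conditions follow.

For~\eqref{eq:budget}, observe that $x/D$ is feasible in~\eqref{eq:ea} and that
$v_{ij}x_{ij}\ge b_{ij}x_{ij}$.
\end{proof}

Fix such a pair. It can be chosen as a function of $\varepsilon$, $K$ and the
marginals. Since $A_i(1+\eta)\subseteq A_i(\tau)$, we have
\begin{equation}\label{eq:rare}
\Pr\big[\max_jr_{ij}>1+\eta\big]\le\alpha\qquad\text{for all }i.
\end{equation}
Let $J=\{j:p_j>\delta\}$ and $P=\sum_{j\in J}p_j$. We first show that these
prices account for nearly all of the surplus.

\begin{lemma}\label{lem:cover}
$P\ge(1-\gamma-5/L)\,\EA$.
\end{lemma}

\begin{proof}
Let $\beta=(1+\eta)(1+\gamma)$. Take any feasible $y$ in~\eqref{eq:ea} that
serves each bidder with probability at most $\varepsilon$. Use
$v_{ij}\le\beta b_{ij}+(v_{ij}-\beta b_{ij})_+$ and take the supremum over such
$y$. This gives
\begin{equation}\label{eq:dual}
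\EA\le\beta\sum_jp_j+\beta\varepsilon\sum_i\varphi_i+
\sum_i\E\max_j(v_{ij}-\beta b_{ij})_+.
\end{equation}
We have $\sum_jp_j\le P+m\delta=P+\EA/L$. Since $\varepsilon=\alpha^2$,
\eqref{eq:budget} and~\eqref{eq:alpha} give
$\varepsilon\sum_i\varphi_i\le\alpha D\cdot\EA\le\EA/L$.

We bound the last term of~\eqref{eq:dual} one price level at a time. For $z>0$,
let $Y_i(z)=\max\{r_{ij}:b_{ij}\ge z\}$, where an empty maximum is $0$. Then
\[
\max_j(v_{ij}-\beta b_{ij})_+=\max_jb_{ij}(r_{ij}-\beta)_+
\le\int_0^\infty(Y_i(z)-\beta)_+\,dz.
\]
Put $q_i(z)=\Pr[Y_i(z)>1+\eta]$, which is at most $\alpha$ by~\eqref{eq:rare}.
Lemma~\ref{lem:dilation} gives $\Pr[Y_i(z)>(1+\eta)s]\le q_i(z)\alpha^{s-1}$ for
$s\ge1$. Since $\ln(1/\alpha)\ge1+\eta$,
\[
\E(Y_i(z)-\beta)_+\le(1+\eta)\,q_i(z)\int_{1+\gamma}^\infty\alpha^{s-1}\,ds
\le\alpha^\gamma q_i(z).
\]
By the inclusion $A_i(1+\eta)\subseteq A_i(\tau)$ and~\eqref{eq:top},
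\[
\int_0^\infty q_i(z)\,dz=\E\max\{b_{ij}:j\in A_i(1+\eta)\}
\le2\sum_jb_{ij}\E[x_{ij}].
\]
So the last term of~\eqref{eq:dual} is at most
$2\alpha^\gamma D\cdot\EA=2\EA/L$. Altogether,
\[
P\ge\frac{1-2/L}{\beta}\,\EA-\frac2L\,\EA,
\]
and $1/\beta\ge1-\eta-\gamma$ completes the proof.
\end{proof}

The next lemma is the only step that involves the dependence between bidders.

\begin{lemma}\label{lem:variance}
$\sum_jp_j\Var N_j\le256\,C_PKL^2\sum_jp_jd_j$.
\end{lemma}

\begin{proof}
By~\eqref{eq:rare} and Lemma~\ref{lem:dilation},
$\Pr[r_{ik}>(1+\eta)s]\le e^{-s}$ for $s\ge1$. Therefore
\[
\Var r_{ik}\le\E[r_{ik}^2]\le(1+\eta)^2(1+4/e)<4.
\]
The rest of the proof uses only this bound, log-concavity and~\eqref{eq:K}.
Adding small independent uniform noise to every coordinate preserves all three.
The $x_{ij}$ are bounded and continuous, so the claimed inequality passes to the
limit as the noise vanishes. We may thus assume that $F$ has a density.

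Fix a bidder $i$. Almost surely the ratios $r_{ik}$ are distinct. Order the
items by decreasing ratio, and let $B_k=\{l:r_{il}\ge r_{ik}\}$ be the initial
segment ending at $k$. Each $A_i(\tau)$ is an initial segment, so telescoping
gives
\[
x_{ij}=\sum_kG(r_{ik})\,\big(\pi_j(B_k)-\pi_j(B_k\setminus\{k\})\big).
\]
Thus $x_{ij}$ is continuous and piecewise smooth with bounded derivatives, and
hence Lipschitz.

As the segment grows, $\pi_j$ is zero until $j$ enters. It then jumps to
$w_j=\pi_j(B_j)$ and is nonincreasing afterwards. So the increments have total
absolute value at most $2w_j$, and they occur only at items $k$ with
$r_{ik}\le r_{ij}$. Since $G'\le2L\sqrt G$ and $G$ is nondecreasing,
\[
\rho_{ij}:=\sum_k\left|\frac{\partial x_{ij}}{\partial r_{ik}}\right|
\le4L\sqrt{G(r_{ij})}\;w_j.
\]
Lemma~\ref{lem:keys} in the appendix shows that
$\sum_{j\in A}p_jw_j^2\le4\sum_jp_j\pi_j(A)$ for every initial segment $A$. As
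$G(r_{ij})=\Pr_\tau[j\in A_i(\tau)]$, we obtain
\begin{equation}\label{eq:sens}
\sum_jp_j\rho_{ij}^2\le16L^2\,\E_\tau\sum_{j\in A_i(\tau)}p_jw_j^2
\le64L^2\sum_jp_jx_{ij}.
\end{equation}

Now apply the KLS inequality to $N_j$. The $i$-th block of $\nabla N_j$ is
$\nabla x_{ij}(v_i)$. Each $r_{ik}$ has standard deviation at most $2$.
By~\eqref{eq:K} and the triangle inequality for standard deviations,
\[
\nabla N_j^\top\Sigma\,\nabla N_j\le K\sum_i(2\rho_{ij})^2.
\]
Hence $\Var N_j\le4C_PK\sum_i\E[\rho_{ij}^2]$. Multiply by $p_j$, sum over $j$
and use~\eqref{eq:sens}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Post the prices $p^*=(1-\eta)p$. Fix $v$, an arrival order and a way of breaking
ties. Let $S$ be the set of items that are never sold.

All of $S$ is available when bidder $i$ arrives. If $x_{ij}>0$ then
$v_{ij}-p_j^*\ge\eta p_j$. Since $\sum_jx_{ij}\le1$, her utility is at least
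$\eta\sum_{j\in S}p_jx_{ij}$. The utilities sum to at most $\OPT(v)$, so
\[
\eta\sum_{j\in S}p_jN_j\le\OPT(v).
\]
Separating the items with $N_j<D/2$ from the rest,
\[
\sum_{j\in S\cap J}p_j\le\sum_{j\in J}p_j\mathbf 1[N_j<D/2]
+\frac{2\,\OPT(v)}{\eta D}.
\]
The right side does not depend on the order or the ties. Every $j\in J$ has
$\E[N_j]=D$. By Chebyshev's inequality, Lemma~\ref{lem:variance}
and~\eqref{eq:budget}, the expectation of the right side is at most
\[
\frac4{D^2}\cdot256\,C_PKL^2\cdot D\cdot\EA+\frac{2L}{D}\,\EA\le\frac2L\,\EA.
\]
With Lemma~\ref{lem:cover}, the expected revenue is at least
$(1-\eta)(P-2\EA/L)\ge(1-\gamma-8/L)\,\EA$.
\end{proof}

For independent bidders, $N_j$ is a sum of independent $[0,1]$-valued variables,
so $\Var N_j\le d_j$ and the KLS inequality is not needed. The proof then uses
log-concavity only through Lemma~\ref{lem:dilation}, one bidder at a time. For
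one item, that inequality holds for every MHR distribution. So
Theorem~\ref{th:main} also holds for independent, non-identical MHR bidders and
one item, even if their densities are not log-concave.

\subsection{Lower Bound}\label{sec:lower}

We now show that the rate cannot be improved without further knowledge of the
joint law. The instance has one item and identical marginals, so
$\varepsilon=1/n$.

\begin{theorem}\label{th:lower}
For all sufficiently large $n$ and all $K\in[2,\sqrt n]$, there are log-concave
priors $F_0,F_1$ for one item and $n$ bidders with the following properties.
Both have correlation index $K$, and all their marginals are the same. For every
price $p$, some $F\in\{F_0,F_1\}$ satisfies
\[
\Price(F,p)\le\left(1-\frac{\ln K+\ln\ln n}{8\ln n}\right)\Price(F).
\]
\end{theorem}

\begin{proof}
Let $L=\ln n$ and $s=\lfloor KL^2/24\rfloor$. Split the bidders into
$g=\lceil n/s\rceil\le2n/s$ groups of size at most $s$. Under $F_1$, let
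\[
v_i=U_i+Z_{\mathrm{group}(i)}/L,
\]
where the $U_i$ are uniform on $[0,1]$, the $Z$'s are standard exponentials, and
all are independent. Then
\[
\Var\sum_i\theta_iv_i\le\Big(\frac1{12}+\frac s{L^2}\Big)\sum_i\theta_i^2
\le\frac K{12}\sum_i\theta_i^2,
\]
so~\eqref{eq:K} holds. Let $F_0$ be the product of the marginals of $F_1$. Put
$a=1+(\ln g+3)/L\le3$.

Suppose first that $p\ge a$. Under $F_1$, a sale requires some $Z$ to exceed
$L(p-1)$. So
\[
\Price(F_1,p)\le pg\,e^{-L(p-1)}\le ae^{-3}<0.15.
\]
The price $1/2$ earns at least $3/8$, which proves the claim in this case.

Suppose now that $p<a$, so that $\Price(F_0,p)<a$. For $x\ge0$,
\[
\Pr[v_i>1+x/L]=e^{-x}\,\frac{1-e^{-L}}{L}\ge\frac{e^{-x}}{2L}.
\]
With $x=L-\ln L-\ln(2\ln L)$, this is at least $(\ln L)/n$. Under $F_0$, the
price $1+x/L$ therefore sells with probability at least $1-1/L$, and
$\Price(F_0)\ge1+(x-2)/L$. Since $\ln g\le L-\ln K-2\ln L+\ln96$, for large $n$
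we have
\[
\Price(F_0)-a\ge\frac{\ln K+\ln L-\ln(2\ln L)-5-\ln96}{L}
\ge\Delta:=\frac{\ln K+\ln L}{2L}.
\]
Finally, $a\le3$ and $\Delta\le1$ give
$\Price(F_0,p)/\Price(F_0)\le a/(a+\Delta)\le1-\Delta/4$.
\end{proof}

\subsection{Explicit Prices -- Knowledge of the Distribution}\label{sec:explicit}

For one item and identical marginals, the fixed point can be replaced by a
quantile.

\begin{corollary}\label{cor:quantile}
Let $F$ be a log-concave prior for one item and $n\ge3$ bidders, with identical
marginals and correlation index $K$. Let $L=\ln n$ and $D=1024\,C_PKL^3$, and
suppose that $DL<\sqrt n$. Put $b=\inf\{x:\Pr[v_1>x]\le D/n\}$. Then
\[
\Price\big(F,(1-2/L)\,b\big)\ge
\left(1-\frac{2\ln(C_PK)+8\ln L+24}{L}\right)W.
\]
\end{corollary}

\begin{proof}
By continuity there is $p>0$ with $\Pr[v_1>\tau p]=D/n\le\alpha$. Together with
$\varphi=0$, it satisfies the conditions of Lemma~\ref{lem:fixed} for any
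$\delta<p$. The proof of Theorem~\ref{th:main} allows $\delta$ to be decreased,
so its guarantee holds for $p^*=(1-\eta)p$.

The function $\Pr[v_1>x]$ is strictly decreasing wherever it lies in $(0,1)$.
Hence $b/(1+\eta)\le p\le b$, and so
$(1-2\eta)p^*\le(1-2\eta)b\le p^*$. Lowering the price from $p^*$ to
$(1-2\eta)b$ thus loses at most a $2\eta$ fraction of the revenue.
\end{proof}

\section{Bounds for Strongly Correlated Bidders}\label{sec:strong}

In this section there is one item, and we make no assumption on $K$.

\subsection{Exchangeable Bidders}

The next theorem says that the only randomness left in the highest value of a
large symmetric market is that of the average value
$\bar v=\frac1n\sum_iv_i$.

\begin{theorem}\label{th:exch}
For each $n$, let $F_n$ be an exchangeable log-concave prior for $n$ bidders.
Then
\begin{equation}\label{eq:mean}
\E\big|(M-W)-(\bar v-\E\bar v)\big|=O\!\left(\frac{\ln\ln n}{\ln n}\right)W,
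\end{equation}
with a universal constant. Moreover, $\APX(F_n)\to1$ if and only if
$\Cov(v_1,v_2)=o(W^2)$.
\end{theorem}

\begin{proof}
Write $\sigma^2=\Var v_1$ and $c=\Cov(v_1,v_2)$, so that $|c|\le\sigma^2$.
Markov's inequality and Lemma~\ref{lem:dilation} give
$\Pr[v_1>es\,\E v_1]\le e^{-s}$ for $s\ge1$. Hence $\sigma=O(\E v_1)=O(W)$.

Let $T(v)$ be the average of the $k$ largest coordinates of $v$. By
Lemma~\ref{lem:spacings}, $M-T(v)$ is nonnegative with mean at most
$(H_k/H_n)W$. Next, $T(v)-\bar v=T(v-\bar v\mathbf 1)$. The vector
$v-\bar v\mathbf 1$ is log-concave, with covariance matrix
$(\sigma^2-c)(I-\frac1n\mathbf 1\mathbf 1^\top)$. The function $T$ is
$k^{-1/2}$-Lipschitz, so the KLS inequality gives
$\Var(T(v)-\bar v)\le2C_P\sigma^2/k$. The left side of~\eqref{eq:mean} is
therefore at most
\[
2\,\frac{H_k}{H_n}\,W+\sigma\sqrt{2C_P/k}.
\]
Taking $k=\lceil\ln^2n\rceil$ proves~\eqref{eq:mean}.

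By Lemma~\ref{lem:spacings}, $\APX(F_n)\to1$ if and only if
$\Price(F_n)/W\to1$. We claim that this holds if and only if $\E|M-W|=o(W)$.
If $\E|M-W|=o(W)$, a suitable price $(1-o(1))W$ sells with probability $1-o(1)$.

Conversely, suppose that $q=\Pr[M>p]$ satisfies $pq=(1-o(1))W$.
Lemma~\ref{lem:dilation} gives $\Pr[M>p/2]\ge\sqrt q$, so
\[
W\ge pq+\frac p2(\sqrt q-q)=pq\cdot\frac{1+q^{-1/2}}2.
\]
Thus $q\to1$ and $p/W\to1$. The variable $M-p\mathbf 1[M>p]$ is nonnegative with
mean $o(W)$, and the claim follows.

By~\eqref{eq:mean}, the condition is equivalent to
$\E|\bar v-\E\bar v|=o(W)$. For a centred log-concave random variable, the $L^1$
and $L^2$ norms agree up to a universal factor~\cite{Borell}. So the condition
is equivalent to $\Var\bar v=o(W^2)$. Finally,
$\Var\bar v=c+(\sigma^2-c)/n=c+o(W^2)$.
\end{proof}

\subsection{Arbitrary Correlation}

Without symmetry or weak correlation, the ratio is still bounded by a constant,
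which we determine exactly. For $\lambda=0$, Lemma~\ref{lem:dilation} says that
$M$ is quasi-MHR in the sense of Feng and Jin~\cite{FJ}. The upper bound in that
case is the revenue-to-welfare bound for this one-dimensional class.

\begin{theorem}\label{th:arbitrary}
Let $\lambda\in[0,1)$. The supremum of $\APX(F)$, over all $n$ and all jointly
$\lambda$-regular single-item priors $F$, equals
\[
C(\lambda)=1+\frac1{1-\lambda}+\frac1\lambda\ln\frac1{1-\lambda},
\qquad C(0)=3.
\]
The upper bound holds against the full surplus. The lower bound holds against
the second-price auction.
\end{theorem}

\begin{proof}
Write $h=h_\lambda$, $t^*=1/(1-\lambda)$ and $x^*=h(t^*)$. Define
\[
S^*(x)=\begin{cases}
\min\{1,1/x\}, & x\le x^*,\\
1/h(t^*x/x^*), & x\ge x^*.
\end{cases}
\]
Since $\int_{t^*}^\infty dt/h(t)=(1+\lambda t^*)/((1-\lambda)x^*)$ and
$1+\lambda t^*=t^*$,
\[
\int_0^\infty S^*(x)\,dx=1+\ln x^*+\frac1{1-\lambda}=C(\lambda).
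\]

For the upper bound, scale the values so that $\Price(F)=1$. Then
$\Pr[M>x]\le\min\{1,1/x\}$ for all $x$, and in particular
$\Pr[M>x^*]\le1/h(t^*)$. By Lemma~\ref{lem:dilation}, $\Pr[M>x]\le S^*(x)$ for
all $x$. Hence $W\le C(\lambda)$.

For the lower bound, let $Z\ge0$ satisfy $\Pr[Z>t]=1/h(t)$. If $\lambda>0$, its
density raised to the power $-\lambda/(1+\lambda)$ is affine. If $\lambda=0$, it
is exponential. In both cases its law is jointly $\lambda$-regular, by Borell's
characterization~\cite{Borell}. For $u\in[0,t^*]$, the tangent to the convex
function $h$ at $u$ is
\[
\ell_u(t)=\frac{h(u)}{1+\lambda u}\,\big(1-(1-\lambda)u+t\big),
\]
which is nonnegative for $t\ge0$. The envelope $\ell=\sup_u\ell_u$ equals $h(t)$
on $[0,t^*]$ and $x^*t/t^*$ beyond it. Thus $\Pr[\ell(Z)>x]=S^*(x)$. Since
$\ell\le h$, we also have $xS^*(x)\le1$ for all $x$.

For each $u$ in a finite grid of $[0,t^*]$, create two bidders with value
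$\ell_u(Z)$. The prior is an affine image of $Z$, so it is jointly
$\lambda$-regular. Since $M\le\ell(Z)$, no price earns more than $1$. Since
every bidder has a twin, the second-price auction earns $\E[M]$. Along nested
grids whose union is dense, monotone convergence gives
$\E[M]\to\E[\ell(Z)]=C(\lambda)$.
\end{proof}

\section{Conclusion and Future Directions}

Under a log-concave prior, anonymous prices extract almost all of the surplus of
a large market with weakly correlated bidders. For one item they lose at most a
factor of $3$, whatever the correlation. Three questions remain open.

First, Theorem~\ref{th:lower} concerns a seller who does not know the joint law.
A seller who does know it may do better. For one item and pairwise uncorrelated
bidders with identical marginals, her worst-case loss lies between the i.i.d.\
rate $\ln\ln\ln n/\ln n$ of~\cite{BBK} and our $\ln\ln n/\ln n$.

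Second, the characterization in Theorem~\ref{th:exch} needs exchangeability. For
a general log-concave prior, let $I$ and $I'$ be the winners in two independent
copies of the market. Is pricing asymptotically optimal whenever
$\E[\Sigma_{II'}^2]=o(W^4)$, where $\Sigma$ is the covariance matrix?

Third, Theorem~\ref{th:main} extends to additive bidders, by applying it to each
item separately. An extension to submodular bidders by our method would need a
demand rule over bundles with a sensitivity bound like~\eqref{eq:sens}.

\appendix

\section{Technical Lemmas}\label{app}

\begin{lemma}\label{lem:keys}
Let $A=\{1,\dots,l\}$, let $p_1,\dots,p_l>0$ be arbitrary, and put
$w_j=\pi_j(\{1,\dots,j\})$. Then
\[
\sum_{j\in A}p_jw_j^2\le4\sum_{j\in A}p_j\pi_j(A).
\]
\end{lemma}

\begin{proof}
Let $f_j(z)=\Pr[\kappa_1,\dots,\kappa_{j-1}\le z]$, so that
$w_j=\E f_j(\kappa_j)$. Let $\kappa_j'$ be an independent copy of $\kappa_j$.
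Since $0\le f_j\le1$,
\[
w_j^2=\E[f_j(\kappa_j)f_j(\kappa_j')]\le\E f_j(\min\{\kappa_j,\kappa_j'\}).
\]
The minimum has density $2\Pr[\kappa_j>z]/p_j$ on $[p_j,2p_j]$. Therefore
\[
p_jw_j^2\le2\int_0^\infty f_j(z)\Pr[\kappa_j>z]\,dz.
\]
The integrand is the probability that $j$ is the first item whose key exceeds
$z$. Summing over $j$ gives
\[
\sum_{j\in A}p_jw_j^2\le2\,\E\max_{j\in A}\kappa_j
\le4\sum_{j\in A}p_j\pi_j(A),
\]
because the largest key is at most twice the price of its item.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:spacings}]
By adding small i.i.d.\ uniform noise and passing to the limit, we may assume
that $F$ has a permutation-invariant log-concave density $f$. If $u$ is
majorized by $u'$, then $u$ is a convex combination of permutations of
$u'$~\cite{MO}, so $f(u)\ge f(u')$.

Put $v_{(n+1)}=0$ and $\Delta_k=k(v_{(k)}-v_{(k+1)})$. Let $e_k$ be the vector
whose first $k$ coordinates equal $1/k$ and whose other coordinates are zero.
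The decreasing rearrangement of $v$ is $\sum_k\Delta_ke_k$. Hence $\Delta$ has
density proportional to $\psi(z)=f(\sum_kz_ke_k)$ on $\R_+^n$.

Let $j<k$ and $z_j>z_k$, and let $z'$ be $z$ with these two coordinates
exchanged. This adds $(z_j-z_k)(e_k-e_j)$ to the argument of $f$. The new vector
is still decreasing, has the same sum, and has no larger partial sums. So
$\psi(z')\ge\psi(z)$. Pairing each such $z$ with $z'$ shows that
$\E\Delta_j\le\E\Delta_k$.

Finally, $M=\sum_{j\le n}\Delta_j/j$ and $M-v_{(k)}=\sum_{j<k}\Delta_j/j$. The
weighted average of an initial part of a nondecreasing sequence is at most the
weighted average of the whole sequence. With weights $1/j$, this gives
$\E[M-v_{(k)}]\le(H_{k-1}/H_n)\,\E[M]$.
\end{proof}

\end{document}
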